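\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ba}{\mathsf B}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{PDE for the joint law of a diffusion and its running maximum:\\ measurable coefficients and no hypothesis on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a uniformly elliptic diffusion $X$ in $\R^d$ with bounded measurable coefficients, and the running maximum $M$ of $X^1$. We prove that, for every $t>0$, the pair $(M_t,X_t)$ has a density, that this density converges almost everywhere and dominatedly at the boundary $\{m=x^1\}$, and that it solves the weak Fokker--Planck equation of Coutin and Pontier. They derived the equation for smooth coefficients under a hypothesis on the density, which they checked in dimension one and for the identity diffusion matrix. We also show that their hypothesis holds, and that the equation has only one integrable solution, for all H\"older coefficients. The main tool is an estimate of Krylov type for integrals with respect to $dM$.
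\end{abstract}

\noindent\emph{Keywords:} running maximum, joint density, Fokker--Planck equation, measurable coefficients, hitting distribution.\\
\emph{MSC:} 60J60; 60G70, 60H10, 35K10.

\section{Introduction}

This paper concerns the equation satisfied by the law of $V_t=(M_t,X_t)$, where $X$ is a diffusion in $\R^d$ and $M_t=\sup_{s\le t}X^1_s$. This law governs first passage times and the prices of barrier and lookback options. In models with stochastic volatility the diffusion matrix is not constant and $d\geq 2$.

For uniformly elliptic equations with diffusion matrix $A\in C^2_b$ and drift $B\in C^1_b$, Coutin and Pontier proved in \cite{CP19} that $V_t$ has a density $p_V$. In \cite{CP} they showed that $p_V$ solves a weak Fokker--Planck equation involving its values on $\{m=x^1\}$, provided it satisfies Hypothesis \ref{hyp} below. They verified the hypothesis when $A=I_d$ or $d=1$, and left the case of a non-constant matrix open. Coutin, Huang and Pontier \cite{CHP} then proved uniqueness for the equation when $A=I_d$. In dimension one, Frikha and Li \cite{FL} constructed and estimated the density by the parametrix method, for a H\"older diffusion coefficient which may depend on $M$. An approach through Malliavin calculus can be found in \cite{HK}.

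We solve the problem left open in \cite{CP}. We show moreover that the equation needs no regularity of the coefficients at all.

Consider
\begin{equation}\label{sde}
dX_t=B(X_t)\,dt+A(X_t)\,dW_t ,
\end{equation}
and put $\Sigma=AA^t$. Our standing assumption is that
\begin{equation}\label{H}
A\text{ and }B\text{ are Borel},\qquad \Lambda^{-1}I_d\le\Sigma\le\Lambda I_d,\qquad |B|\le K .
\end{equation}
By a \emph{diffusion} we mean a time-homogeneous strong Markov family $(\PP_x)_{x\in\R^d}$ of laws of weak solutions of \eqref{sde}. Such a family always exists \cite{Kr73}. If $\Sigma$ is continuous, weak solutions are unique \cite{SV}. In general there may be several families, and our results hold for each. For an initial law $\mu_0$ we write $\PP=\int\PP_x\,\mu_0(dx)$.

The difficulty is the following. The boundary values of $p_V$ have to be, up to the factor $2/\Sigma^{11}$, the densities of the hitting laws of the hyperplanes $\{x^1=m\}$. But the hitting law of a smooth boundary can be singular, even for continuous coefficients \cite{MMS}. We prove that this happens only for a null set of levels $m$.

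The proof rests on the estimates of Krylov and Safonov, in the form given in \cite{Kr21}, and it borrows three ideas. The computation \eqref{fkp} comes from the characterization of $A_\infty$ weights by Fefferman, Kenig and Pipher \cite{FKP}; see \cite{BTZ} for an application to elliptic measure in divergence form. The passage from a lower bound on large sets to an upper bound on small sets is a version of an argument of Bennewitz and Lewis \cite{BL}. The use of a Green function as a weight follows \cite{FS,Es}.

Section \ref{sec2} states the results. Section \ref{sec3} proves the estimate for $dM$, and Section \ref{sec4} deduces the main theorem. Section \ref{sec5} treats H\"older coefficients. Section \ref{sec6} gives two counterexamples. The Appendix lists the known estimates that we use and proves two elementary lemmas.

\section{Main results and some notations}\label{sec2}

\subsection{Notations}

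We write $x=(x^1,\tilde x)$, $e_1=(1,0,\dots,0)$ and $\Delta=\{(m,x)\in\R^{d+1}:m>x^1\}$. The generator
$\LL=\frac12\Sigma:\nabla^2+B\cdot\nabla$ acts on the variable $x$ only. The semigroup of $X$ is $P_t$, and $p_X(\cdot\,;t)$ is the density of $X_t$ under $\PP$. This density is positive almost everywhere (see the Appendix). Closed balls are denoted by $\Ba(x,r)$ and Lebesgue measure by $|E|$. Matrices carry the Euclidean norm.

Let $H_m=\{x^1=m\}$, and let $S(z,r)=H_m\cap\Ba(z,r)$ for $z\in H_m$. Put $\tau_m=\inf\{t:X^1_t\ge m\}$, and let $\Omega^x_m$ be the law of $(\tau_m,\tilde X_{\tau_m})$ on $\{\tau_m<\infty\}$ under $\PP_x$. We define a measure $\nu_x$ on $\R_+\times\R^d$ by
\begin{equation}\label{nu}
\int f\,d\nu_x=\E_x\int_0^\infty f(t,X_t)\,dM_t=\int_{x^1}^\infty dm\int f(t,m,\tilde y)\,\Omega^x_m(dt,d\tilde y).
\end{equation}
The second equality is the change of variable $m=M_t$.

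Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $d,\Lambda,K$ and on the time horizon $T$. The process $r^{-1}(X_{r^2t}-y)$ is a diffusion satisfying \eqref{H} with constants $\Lambda$ and $rK$. We refer to this as \emph{scaling}.

\subsection{Main results}

The assumption made in \cite{CP} is the following.

\begin{hyp}\label{hyp}
(i) For every $T$, the function $\sup_{u>0}p_V(m,m-u,\tilde x;t)$ is integrable in $(t,m,\tilde x)$ over $[0,T]\times\R^d$.

(ii) For every $t>0$ and almost every $(m,\tilde x)$, $p_V(m,m-u,\tilde x;t)$ has a limit as $u\downarrow0$.
\end{hyp}

Our main theorem says that these two properties always hold if the boundary is approached by moving $m$ rather than $x^1$, and that the equation follows.

\begin{thm}\label{main}
Let $X$ be a diffusion satisfying \eqref{H}, with any initial law $\mu_0$. There is a Borel function $p_V$ on $\bar\Delta\times(0,\infty)$ such that $p_V(\cdot\,;t)$ is a density of $V_t$ for every $t>0$, and the following hold.

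(i) For $0<t\le T$, \ $\displaystyle\int_{\R^d}\sup_{m>x^1}p_V(m,x;t)\,dx\le Ct^{-1/2}$.

(ii) For every $t>0$ and almost every $x$, \ $\displaystyle\lim_{m\downarrow x^1}p_V(m,x;t)=p_V(x^1,x;t)$.

(iii) For all $F\in C^2_b(\R^{d+1})$ and $t>0$,
\begin{align}\label{pde}
\E F(M_t,X_t)={}&\E F(X^1_0,X_0)+\int_0^t\E\,\LL F(M_s,X_s)\,ds\notag\\
&+\frac12\int_0^t\E\Big[\partial_mF(X^1_s,X_s)\,\Sigma^{11}(X_s)\,\frac{p_V(X^1_s,X_s;s)}{p_X(X_s;s)}\Big]ds .
\end{align}
\end{thm}

\begin{rem}
Since $\Sigma^{11}=\sum_j(A^1_j)^2$, \eqref{pde} is the equation of \cite{CP}. By (i) and (ii), the boundary value is also a trace in $L^1(\R^d)$. The order $t^{-1/2}$ in (i) is attained by Brownian motion.
\end{rem}

By It\^o's formula,
\begin{equation}\label{ito}
\E F(V_t)=\E F(V_0)+\int_0^t\E\,\LL F(V_s)\,ds+\E\int_0^t\partial_mF(X^1_s,X_s)\,dM_s .
\end{equation}
So \eqref{pde} can hold for every initial law only if the measures $\nu_x$ are absolutely continuous. This is the central step.

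\begin{thm}\label{krylov}
Under \eqref{H}, each $\nu_x$ is absolutely continuous on $\R_+\times\R^d$. Moreover there is $p=p(d,\Lambda)<\infty$ such that, for all Borel $f\ge0$,
\[
\E_x\int_0^Tf(X_t)\,dM_t\le C\|f\|_{L^p(\R^d)} .
\]
\end{thm}

The next theorem covers all the coefficients considered in \cite{CP}. It also extends the uniqueness result of \cite{CHP} to non-constant matrices.

\begin{thm}\label{holder}
Assume \eqref{H}, and that $\Sigma$ and $B$ are uniformly H\"older continuous.

(i) Hypothesis \ref{hyp} holds for every $\mu_0$, and the limit in it is the boundary value of Theorem \ref{main}. If $\mu_0=\delta_{x_0}$, then for $(m,x)\in\Delta$ and $t\le T$,
\begin{equation}\label{gauss}
p_V(m,x;t)\le Ct^{-(d+1)/2}\exp\Big(-c\,\frac{(m-x_0^1)^2+|x-x_0|^2}{t}\Big).
\end{equation}
Here the constants depend also on the H\"older exponent and norms.

(ii) Let $f\in L^1(\Delta\times(0,T))$ and $f_\partial\in L^1(\R^d\times(0,T))$, of arbitrary sign. Suppose that, for each $F\in C_c^\infty(\R^{d+1})$ and almost every $t<T$,
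\[
\int_\Delta Ff(\cdot\,;t)=\int F(x^1,x)\,\mu_0(dx)+\int_0^t\!\!\int_\Delta f\,\LL F+\frac12\int_0^t\!\!\int_{\R^d}\partial_mF(x^1,x)\,\Sigma^{11}f_\partial .
\]
Then $f=p_V$ and $f_\partial(x;t)=p_V(x^1,x;t)$ almost everywhere.
\end{thm}

Finally, the direction of approach in Theorem \ref{main} cannot be changed. And Theorem \ref{krylov}, unlike Krylov's estimate for $dt$, does not extend to It\^o processes.

\begin{pro}\label{examples}
(i) There is a diffusion satisfying \eqref{H}, with $d=1$, for which no version of $p_V$ satisfies Hypothesis \ref{hyp}.

(ii) There is a continuous martingale in $\R^2$, whose diffusion matrix is a bounded and uniformly elliptic Borel function of $(M_t,X_t)$, for which the measure \eqref{nu} is not absolutely continuous. For this process \eqref{pde} fails whatever integrable boundary values are assigned to $p_V$.
\end{pro}

\section{Proof of Theorem \ref{krylov}}\label{sec3}

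Here is the plan. We introduce a number $\alpha(z,r)$ which measures how far $X$ is, near $z$ and at scale $r$, from a Brownian motion with constant covariance. It is built from martingale variances, so its squares can be summed over all scales after integration in $z$. The same sum controls the logarithm of the hitting density of a hyperplane. Integrating over the level gives a lower bound for $\nu_x$ on large sets, and a covering argument turns this into an upper bound on small sets.

Until Section \ref{end3} we assume that $B=0$ and $d\ge2$. For $0<s<t$ let
\[
\Var(z;s,t)=P_{t-s}\big(|P_s\Sigma-P_t\Sigma(z)|^2\big)(z)=P_{t-s}\big(|P_s\Sigma|^2\big)(z)-|P_t\Sigma(z)|^2 .
\]
This is the variance of $P_s\Sigma(X_{t-s})$ under $\PP_z$. Put
\[
\bar\Sigma(z,r)=P_{4r^2}\Sigma(z),\qquad
\alpha(z,r)^2=\sum_{i\ge0}2^{-i}\Var(z;4^{-i}r^2,4r^2),\qquad
\mathcal S(z)=\sum_{j\ge0}\alpha(z,2^{-j})^2 .
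\]
The matrix $\bar\Sigma(z,r)$ has the same ellipticity bounds as $\Sigma$. The two main propositions are the following.

\begin{pro}\label{square}
For every unit cube $Q$, \ $\int_Q\mathcal S(z)\,dz\le C$.
\end{pro}

\begin{pro}\label{entropy}
Let $m\in[4,5]$. Let $\omega$ be the law of $X_{\tau_m}$ under $\PP_0$, and $\rho$ the density of its absolutely continuous part on $H_m\simeq\R^{d-1}$. Then
\[
\int_{|\tilde z|\le1}\log^-\rho(\tilde z)\,d\tilde z\le C+C\int_{|\tilde z|\le2}\mathcal S(m,\tilde z)\,d\tilde z .
\]
\end{pro}

\subsection{Proof of Proposition \ref{square}}

The mean minimizes the quadratic deviation. Hence Harnack's inequality (T1) gives $\Var(z;s,4r^2)\le C\Var(z';s,16r^2)$ for $s\le r^2$ and $|z-z'|\le\sqrt d\,r$. For a cube $Q$ of side $r$ it follows that
\begin{equation}\label{aQ}
\alpha_Q:=\sup_{z\in Q}\alpha(z,r)\le C\inf_{z\in Q}\alpha(z,2r).
\end{equation}

Let $Q_0$ be a unit cube with centre $o$, and $w=w_o$ the resolvent density \eqref{defw}. The function $N(s)=\int|P_s\Sigma|^2w$ is bounded. By \eqref{exc}, for $s<t\le16$,
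\[
\int\Var(z;s,t)\,w(z)\,dz\le e^tN(s)-N(t)\le N(s)-N(t)+Ct .
\]
Take $s=4^{1-i-j}$ and $t=4^{2-j}$. The sum over $j\ge0$ telescopes and is at most $C(i+1)$. Multiplying by $2^{-i}$ and summing over $i$, we get
$\int\sum_{j\ge0}\alpha(z,2^{1-j})^2w(z)\,dz\le C$.
By \eqref{aQ}, Chebyshev's inequality and the lower bound \eqref{lowerw}, there is $\lambda=\lambda(d,\Lambda)$ such that
\begin{equation}\label{half}
\Big|\Big\{z\in Q_0:\sum_{z\in Q\subset Q_0}\alpha_Q^2>\lambda\Big\}\Big|\le\frac12|Q_0| ,
\end{equation}
where $Q$ runs over the dyadic subcubes of $Q_0$. By scaling, \eqref{half} holds for cubes $Q_0$ of any size.

We finish with the John--Nirenberg argument. Keep only the cubes of side at least $2^{-J}$. Let $Y<\infty$ be the maximum of $|Q_0|^{-1}\sum_{Q\subset Q_0}\alpha_Q^2|Q|$ over the dyadic subcubes $Q_0$ of the given unit cube. In such a $Q_0$, consider the maximal cubes $Q'$ with $\sum_{Q'\subset Q\subset Q_0}\alpha_Q^2>\lambda$. By \eqref{half} they cover at most half of $Q_0$. The cubes contained in none of them contribute at most $\lambda|Q_0|$. Thus $Y\le\lambda+Y/2$, and we let $J\to\infty$. \qed

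\subsection{Tools for proving Proposition \ref{entropy}}

Fix $m\in[4,5]$ and $z\in H_m$. Write $\tau=\tau_m$, which is finite almost surely, and
\[
Gf=\E_0\int_0^\tau f(X_t)\,dt .
\]

\begin{lem}\label{doubling}
Let $r\le1$. Then
\begin{equation}\label{dbl}
\omega(S(z,3r))\le C\,\PP_0\big(X\text{ hits }\Ba(z-re_1,r/2)\text{ before }\tau\big)\le C\omega(S(z,r)).
\end{equation}
If $f\ge0$ is bounded and vanishes outside $\Ba(z,r)$, then
\begin{equation}\label{green}
Gf\le Cr^2\,\omega(S(z,r))\,P_{2r^2}f(z).
\end{equation}
\end{lem}

\begin{proof}
Stop $X$ when it first enters $\Ba(z,4r)$, if this happens before $\tau$. It is then at a point $x$ with $|x-z|=4r$. By Lemma \ref{barrier}(i) with radius $r/2$, $\PP_x(X_\tau\in S(z,3r))\le C(m-x^1)/r$. Comparing with Lemma \ref{barrier}(ii) gives the first inequality in \eqref{dbl}. The second follows from the tube estimate (T4). To get \eqref{green}, integrate Lemma \ref{local}(ii) in $t$ and use \eqref{dbl}.
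\end{proof}

The next lemma allows us to replace $\Sigma$ by a constant matrix when it is integrated against a smooth function.

\begin{lem}\label{freeze}
Let $r\le1$. Let $\Phi\in C^2(\{x^1\le m\})$ vanish outside $\Ba(z,r)$ and satisfy $|\Phi|+r|\nabla\Phi|+r^2|\nabla^2\Phi|\le1$. Then
\[
\big|G\big(\Phi\,(\Sigma-\bar\Sigma(z,r))\big)\big|\le Cr^2\,\omega(S(z,r))\,\alpha(z,r).
\]
Moreover $|\bar\Sigma(z,r/2)-\bar\Sigma(z,r)|\le C\alpha(z,r)$.
\end{lem}

\begin{proof}
Put $\bar\omega=\omega(S(z,r))$, $s_i=4^{-i}r^2$, $g_i=P_{s_i}\Sigma-\bar\Sigma(z,r)$ and
\[
v_i=\Var(z;s_i,4r^2)=P_{4r^2-s_i}(|g_i|^2)(z).
\]
For $t\in\R$ let $\Psi_t=\Phi(X_t)\1_{\{0\le t<\tau\}}$. By \eqref{green}, $\E_0\int|\Psi_t|\,dt\le Cr^2\bar\omega$.

We first estimate time increments of $\Psi$. For $0\le t<\tau$ and $h>0$,
\[
\Psi_t-\Psi_{t+h}=\big(\Phi(X_t)-\Phi(X_{(t+h)\wedge\tau})\big)+\Phi(X_\tau)\1_{\{\tau\le t+h\}} .
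\]
Given the past at time $t$, the bracket has expectation $O(h/r^2)$ by It\^o's formula. The last term vanishes unless $X_\tau\in S(z,r)$ and $\tau-h\le t<\tau$. Therefore
\begin{equation}\label{incr}
\E_0\int_\R|\Psi_t-\Psi_{t+h}|^2dt=2\,\E_0\int_\R\Psi_t(\Psi_t-\Psi_{t+h})\,dt\le Ch\,\bar\omega .
\end{equation}

Let $I_i=G(\Phi g_i)$. By the Markov property, $I_i=\E_0\int\Psi_{t-s_i}(\Sigma(X_t)-\bar\Sigma(z,r))\,dt$. Translations are continuous in $L^1$, so $I_i$ tends to the quantity that we want to bound. For $i\ge1$ and $h=s_{i-1}-s_i$, the Markov property also gives
\[
I_i-I_{i-1}=\E_0\int(\Psi_t-\Psi_{t-h})\,g_i(X_t)\,dt .
\]
We have $2r^2+h\le\frac{11}4r^2$ and $4r^2-s_i\ge3r^2$. So \eqref{green} and Harnack's inequality yield
\[
\E_0\int\big(\1_{\{\Psi_t\ne0\}}+\1_{\{\Psi_{t-h}\ne0\}}\big)|g_i(X_t)|^2dt
\le G\big(\1_{\Ba(z,r)}(|g_i|^2+P_h|g_i|^2)\big)\le Cr^2\bar\omega\,v_i .
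\]
By \eqref{incr} and the Cauchy--Schwarz inequality, $|I_i-I_{i-1}|\le C2^{-i}r^2\bar\omega\sqrt{v_i}$. Also $|I_0|\le Cr^2\bar\omega\sqrt{v_0}$, by \eqref{green} and Harnack's inequality. Since $\sum_i2^{-i}\sqrt{v_i}\le\sqrt2\,\alpha(z,r)$, the first claim follows.

Finally, $\bar\Sigma(z,r/2)-\bar\Sigma(z,r)=P_{3r^2/4}\,g_1(z)$, whose norm is at most $C\sqrt{v_1}$ by Harnack's inequality.
\end{proof}

Fix an even function $\phi\ge0$ in $C_c^\infty(\R^{d-1})$, of integral one, supported in $\{|\xi|\le1\}$ and positive on $\{|\xi|\le1/2\}$. Let $\mathcal T$ be the finite set of functions $\partial_l\phi$ and $\xi_l\phi(\xi)$. They all have integral zero. Write $\psi_r(\xi)=r^{1-d}\psi(\xi/r)$. For $j\ge0$ define
\[
D_j=2^{j(d-1)}\omega(S(z,2^{-j})),\qquad
\beta_j=D_j^{-1}\sup\big\{|\omega*\psi_r(\tilde z)|:\ \psi\in\mathcal T,\ 2^{-j-1}<r\le2^{-j}\big\}.
\]
By (T4), $D_j>0$, and clearly $\beta_j\le C$. Put $\alpha_0=1+\alpha(z,1)$, and $\alpha_j=\alpha(z,2^{-j})$ for $j\ge1$.

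We shall use two standard facts. First, by It\^o's formula,
\begin{equation}\label{dynkin}
\int U\,d\omega=G(\LL U)\quad\text{if }U\in C^2(\{x^1\le m\})\text{ vanishes outside }\Ba(z,1).
\end{equation}
Second, let $\bar\Sigma$ be a constant matrix with the bounds \eqref{H}. The Poisson kernel of $\bar\Sigma:\nabla^2$ in $\{x^1<0\}$ is
\begin{equation}\label{poisson}
\Pi(x)=c_{\bar\Sigma}\,|x^1|\,|\bar\Sigma^{-1/2}x|^{-d}.
\end{equation}
For $\psi\in\mathcal T\cup\{\phi\}$, let $U$ be the Poisson extension to $\{x^1\le m\}$ of $\psi_r(\tilde z-\cdot)$. Then, for $0\le n\le4$,
\begin{equation}\label{Ubound}
|\nabla^nU(x)|\le\frac{C}{(r+|x-z|)^{d-1+n}}\ \text{ if }\psi=\phi,\qquad
|\nabla^nU(x)|\le\frac{Cr}{(r+|x-z|)^{d+n}}\ \text{ if }\psi\in\mathcal T .
\end{equation}

\begin{lem}\label{meanzero}
For all $j\geq0$, \ $\displaystyle\beta_j\le C\sum_{i=0}^j2^{i-j}\,\frac{D_i}{D_j}\,(\alpha_i+\dots+\alpha_j)$.
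\end{lem}

\begin{proof}
As $\alpha_0\ge1$, we may assume $j\ge1$. Let $\psi\in\mathcal T$ and $2^{-j-1}<r\le2^{-j}$. Let $U$ be the extension above for $\bar\Sigma=\bar\Sigma(z,2^{-j})$. Take a smooth cutoff $\eta$, equal to $1$ on $\Ba(z,1/2)$ and supported in $\Ba(z,1)$. Decompose it dyadically as $\eta=\sum_{i=0}^j\eta_i$. Here $\eta_i$ is supported in $\Ba(z,2^{-i})$, satisfies $|\nabla^n\eta_i|\le C2^{in}$ for $n\le2$, and vanishes on $\Ba(z,2^{-i-2})$ when $i<j$.

By \eqref{Ubound}, $|\LL(\eta U)-\eta\LL U|\le Cr\1_{\Ba(z,1)}$. Thus \eqref{dynkin} and \eqref{green} give
\[
\omega*\psi_r(\tilde z)=\frac12\sum_{i=0}^jG\big(\eta_i\nabla^2U:(\Sigma-\bar\Sigma)\big)+O(2^{-j}D_0).
\]
After division by $Cr2^{i(d+2)}$, each entry of $\eta_i\nabla^2U$ satisfies the assumptions of Lemma \ref{freeze} at scale $2^{-i}$. That lemma also gives $|\bar\Sigma(z,2^{-i})-\bar\Sigma|\le C(\alpha_i+\dots+\alpha_j)$. So the $i$th term is at most
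\[
Cr2^{i(d+2)}4^{-i}\omega(S(z,2^{-i}))(\alpha_i+\dots+\alpha_j)\le C2^{i-j}D_i(\alpha_i+\dots+\alpha_j).\qedhere
\]
\end{proof}

The doubling property \eqref{dbl} allows $D_i/D_j$ to be a large power of $2^{j-i}$, which is too weak for Lemma \ref{meanzero}. We improve it at the scales where $\alpha$ is small.

\begin{lem}\label{slow}
There are an integer $k\ge1$ and $\eps>0$, depending only on $d$ and $\Lambda$, such that $\alpha_i\le\eps$ implies $D_i\le2^{k/4}D_{i+k}$.
\end{lem}

\begin{proof}
Let $R=2^{-i}$, $r=2^{-k}R$ and $\bar\Sigma=\bar\Sigma(z,R)$. Let $U$ be $R^{d-1}$ times the Poisson extension of $\phi_r(\tilde z-\cdot)$. By \eqref{Ubound}, $0\le U\le N$ outside $\Ba(z,R)$, with $N$ independent of $k$. Fix a smooth function $\Theta$ that vanishes on $(-\infty,N]$ and satisfies $\Theta''>0$ and $\Theta'\le1$ on $(N,\infty)$. Then $\Theta(U)$ vanishes outside $\Ba(z,R)$, we have $\Theta(U)\le U$, and
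\[
\bar\Sigma:\nabla^2\Theta(U)=\Theta''(U)\,\bar\Sigma\nabla U\cdot\nabla U\ge0 .
\]

Choose $s=s(d,\Lambda)\in(0,1)$ such that $\Pi\ge3N$ on $\Ba(-se_1,s/2)$. On this ball $|\nabla\Pi|\ge c$, because $x\cdot\nabla\Pi=(1-d)\Pi$. As $k\to\infty$, $U(z+R\,\cdot)\to\Pi$ in $C^1$ on this ball, uniformly in $\bar\Sigma$. Hence, for $k\ge k_0(d,\Lambda)$,
\[
\bar\Sigma:\nabla^2\Theta(U)\ge cR^{-2}\quad\text{on }\Ba':=\Ba(z-sRe_1,sR/2).
\]
By \eqref{dbl} and (T4), $G\1_{\Ba'}\ge cR^2\omega(S(z,R))$. Now apply \eqref{dynkin} to $\Theta(U)$, and Lemma \ref{freeze} to the entries of $\nabla^2\Theta(U)$:
\[
CR^{d-1}D_{i+k}\ge\int\Theta(U)\,d\omega\ge(c-C_k\alpha_i)\,\omega(S(z,R)).
\]
Only $C_k$ depends on $k$. Fix $k\ge k_0$ with $2C/c\le2^{k/4}$, and take $\eps=c/(2C_k)$.
\end{proof}

\begin{lem}\label{betasum}
$\sum_{j\ge0}\beta_j^2\le C(1+\mathcal S(z))$.
\end{lem}

\begin{proof}
Let $n(i,j)$ be the number of $l\in[i,j]$ with $\alpha_l>\eps$. By \eqref{dbl}, there is $C_1>1$ such that $D_l\le C_1D_{l'}$ whenever $l\le l'\le l+k$. Going from $i$ to $j$ in steps of length $k$ and using Lemma \ref{slow}, we get
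\[
D_i/D_j\le C_1^{\,1+n(i,j)}\,2^{(j-i)/4}.
\]
Define $\theta$ by $C_1^\theta=2^{1/4}$. Call $j$ \emph{regular} if $n(i,j)\le\theta(j-i+1)$ for all $i\le j$. For such $j$ we have $D_i/D_j\le C2^{(j-i)/2}$, so Lemma \ref{meanzero} gives
$\beta_j\le C\sum_{l\le j}2^{-(j-l)/2}\alpha_l$.
By Young's inequality, the regular indices contribute at most $C\sum_l\alpha_l^2$.

By the weak type $(1,1)$ maximal inequality on $\mathbb Z$, the number of other indices is at most $C\theta^{-1}\#\{l:\alpha_l>\eps\}\le C\sum_l\alpha_l^2$. For these we use $\beta_j\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{entropy}}

Let $\rho_r=\omega*\phi_r$, a smooth positive function on $\R^{d-1}$. By \eqref{dbl}, $\rho_r(\tilde z)$ is comparable to $D_j=D_j(z)$ when $2^{-j-1}<r\le2^{-j}$. With the vector field $\psi(\xi)=\xi\phi(\xi)$ we have
\[
\partial_r\rho_r=-\operatorname{div}(\omega*\psi_r),\qquad\nabla\rho_r=r^{-1}\,\omega*(\nabla\phi)_r .
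\]
Let $0\le\zeta\le1$ be smooth, equal to $1$ for $|\tilde z|\le1$ and to $0$ for $|\tilde z|\ge2$. An integration by parts gives
\begin{equation}\label{fkp}
\frac d{dr}\int\zeta\log\rho_r=\int\nabla\zeta\cdot\frac{\omega*\psi_r}{\rho_r}-\frac1r\int\zeta\,\frac{(\omega*\psi_r)\cdot(\omega*(\nabla\phi)_r)}{\rho_r^2}.
\end{equation}
For $2^{-j-1}<r\le2^{-j}$, the absolute value of the right side is at most $C+Cr^{-1}\int\zeta\beta_j^2$. By (T4), $\rho_1\ge c$ on the support of $\zeta$. Also $\int\zeta\log^+\rho_r\le\int\rho_r=1$. Integrating \eqref{fkp} over $[r,1]$ and using Lemma \ref{betasum}, we obtain
\[
\int\zeta\log^-\rho_r\le C+C\int\zeta(\tilde z)\,\mathcal S(m,\tilde z)\,d\tilde z .
\]
As $r\to0$, $\rho_r\to\rho$ almost everywhere, and Fatou's lemma concludes. \qed

\subsection{End of proof of Theorem \ref{krylov}}\label{end3}

Write $\bar\nu_x(E)=\nu_x(\R_+\times E)$. By the change of variable in \eqref{nu}, $\int\1_E(X_t)\,dM_t\le\operatorname{diam}E$ on every path. In the first two steps we keep $B=0$ and $d\ge2$.

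\medskip\noindent\textbf{Step 1: large sets.} There is $\eps_0>0$ such that, for all $x$, $r$ and Borel $E$,
\begin{equation}\label{growth}
|E\cap\Ba(x,6r)|\le\eps_0r^d\quad\Longrightarrow\quad\bar\nu_x(\Ba(x,6r)\setminus E)\ge cr .
\end{equation}
By scaling we take $x=0$ and $r=1$. We use Propositions \ref{square} and \ref{entropy} and Chebyshev's inequality. If $\eps_0$ is small, then for $m$ in a subset of $[4,5]$ of measure at least $1/2$, we have $\int_{|\tilde z|\le1}\log^-\rho\le C$ and $E$ covers at most half of $S(me_1,1)$. For these $m$, Jensen's inequality on $S(me_1,1)\setminus E$ gives $\omega(S(me_1,1)\setminus E)\ge c$. Integration in $m$ proves \eqref{growth}.

\medskip\noindent\textbf{Step 2: small sets.} Let $E$ be open and bounded. Let $E^*$ be the open set where the uncentred maximal function of $\1_E$ exceeds a small constant $\eps_1$. Decompose $E^*$ into closed Whitney cubes $Q$ of diameter $\ell_Q$, with $10\ell_Q\le\operatorname{dist}(Q,\partial E^*)\le40\ell_Q$. Their closed $6\ell_Q$-neighbourhoods $Q^*$ lie in $E^*$ and have bounded overlap. Since $Q^*$ is within distance $40\ell_Q$ of a point outside $E^*$, we have $|E\cap Q^*|\le C\eps_1\ell_Q^d$. We fix $\eps_1$ so that this is at most $\eps_0\ell_Q^d$.

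Let $\sigma=\inf\{t:X_t\in Q,\ X^1_t=M_t\}$. Then $\bar\nu_x(Q)\le\ell_Q\PP_x(\sigma<\infty)$. After $\sigma$, $M$ coincides with the running maximum of the restarted path. So the strong Markov property and \eqref{growth} give
\[
\bar\nu_x(Q^*\setminus E)\ge c\,\ell_Q\,\PP_x(\sigma<\infty)\ge c\,\bar\nu_x(Q).
\]
Summing over $Q$, we get $\bar\nu_x(E^*)\le C\bar\nu_x(E^*\setminus E)$. In other words, $\bar\nu_x(E)\le\theta\,\bar\nu_x(E^*)$ with $\theta=\theta(d,\Lambda)<1$.

Now $|E^*|\le N|E|$ for a constant $N>1$, and $E^*$ lies within distance $C|E|^{1/d}$ of $E$. Suppose $E\subset\Ba(y,2)$ and $N^n|E|\le1$. After $n$ iterations of $E\mapsto E^*$ the set is still inside $\Ba(y,C)$, so $\bar\nu_x(E)\le C\theta^n$. By outer regularity, there is $\gamma=\gamma(d,\Lambda)\in(0,1)$ with
\begin{equation}\label{small}
\bar\nu_x(E)\le C|E|^{\gamma}\quad\text{for all }x,y\text{ and all Borel }E\subset\Ba(y,1).
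\end{equation}
For $d=1$ this is obvious, since $\bar\nu_x(E)\le|E|$.

\medskip\noindent\textbf{Step 3: the drift.} Let $B$ be bounded and $d\ge1$. Girsanov's transformation gives a diffusion $(\PP^0_x)$ without drift, and the density of $\PP_x$ with respect to $\PP_x^0$ up to time $1$ is bounded in $L^2$. For $E\subset\Ba(y,1)$, the variable $Y=\int_0^1\1_E(X_t)\,dM_t$ is at most $2$. It vanishes unless $X$ visits $\Ba(y,1)$ before time $1$. By \eqref{small} and the tail bound in (T4),
\begin{equation}\label{smalldrift}
\nu_x([0,1]\times E)=\E_xY\le C(\E^0_xY)^{1/2}\le Ce^{-c|x-y|^2}|E|^{\gamma/4}.
\end{equation}
Fix $q$ with $1<q<(1-\gamma/4)^{-1}$. By \eqref{smalldrift}, $\nu_x([0,1]\times\cdot)$ has a density whose norm in $L^q(\Ba(y,1))$ is at most $Ce^{-c|x-y|^2}$. H\"older's inequality and scaling give the estimate of the theorem, with $p=q/(q-1)$.

\medskip\noindent\textbf{Step 4: the time variable.} Let $[t,t+h]\subset[\frac12,\frac32]$ with $h\le\frac12$. Let $0\le s\le\frac14$ and $|x'-x|\le1$. After time $t-s$, the measure $dM$ is dominated by the corresponding measure for the path restarted at $t-s$. By the Markov property and Harnack's inequality,
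\[
\nu_{x'}([t,t+h]\times E)\le\int P_{t-s}(x',dz)\,\nu_z([s,s+h]\times E)\le C\int P_2(x,dz)\,\nu_z([s,s+h]\times E).
\]
Averaging over $s$ bounds the left side by $Ch\int P_2(x,dz)\,\nu_z([0,1]\times E)$. By (T4), the measure $\int P_2(x,dz)\,\nu_z([0,1]\times\cdot)$ also satisfies the final bound in \eqref{smalldrift}. Call its density $\bar\kappa_x$. We have shown that, for $|x'-x|\le1$,
\begin{equation}\label{majorant}
\nu_{x'}(dt,dy)\le C\bar\kappa_x(y)\,dt\,dy\ \text{ on }[\tfrac12,\tfrac32]\times\R^d,\qquad
\|\bar\kappa_x\|_{L^q(\Ba(y,3))}\le Ce^{-c|x-y|^2}.
\end{equation}
By scaling, $\nu_x$ is absolutely continuous on $\{t>0\}$. It does not charge $\{t=0\}$, since $M$ is continuous. \qed

\section{Proof of Theorem \ref{main}}\label{sec4}

We first work under $\PP_x$, and denote the terminal point by $y$. We obtain $p_V$ by differentiating in $m$ the density of the process killed at $\tau_m$. We bound it by a maximal function of $\bar\kappa_x$, and we find its boundary limit by rescaling around a typical point. By scaling, it is enough to prove (i) and (ii) at $t=1$.

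\subsection{Representation of the density}

Let $f_{y,\eps}=\1_{\Ba(y,\eps)}/|\Ba(y,\eps)|$. Let $\mathcal Y$ be the set of $y$ such that $P_tf_{y,\eps}(x)$ has a finite limit as $\eps\to0$ for all rational $t>0$ and $x$. This Borel set has full measure, by Lebesgue's differentiation theorem.

Let $y\in\mathcal Y$. By (T1), the functions $\1_{\{t>0\}}P_tf_{y,\eps}(x)$ are eventually bounded and equicontinuous on each compact subset of $\R^{d+1}\setminus\{(0,y)\}$. So they converge locally uniformly there to a caloric function $p(t,x,y)$, which vanishes for $t\le0$. For all $t>0$ and $x$, $p(t,x,\cdot)$ is a density of $P_t(x,\cdot)$.

For $m>y^1$, Lemma \ref{local}(i) and bounded convergence allow us to define
\begin{equation}\label{killed}
p^m(t,x,y):=\lim_{\eps\to0}\E_x[f_{y,\eps}(X_t);t<\tau_m]=p(t,x,y)-\E_x[p(t-\tau_m,X_{\tau_m},y);\tau_m<t].
\end{equation}
We set $p^m=0$ for $t\le0$. In $y$, this is a density of $\PP_x(X_t\in\cdot\,,M_t<m)$. It is nondecreasing in $m$ and vanishes for $m\le x^1$. In $(t,x)$, it is caloric on $\{x^1<m\}\setminus\{(0,y)\}$. The strong Markov property and Lemma \ref{local} pass to the limit $\eps\to0$. In particular, for $m\ge x^1$ and $h>0$,
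\begin{equation}\label{diff}
p^{m+h}(t,x,y)-p^m(t,x,y)=\E_x[p^{m+h}(t-\tau_m,X_{\tau_m},y);\tau_m<t].
\end{equation}

Let $u=m-y^1$, $z\in H_m$ and $0<h\le r\le\min(u/2,1)$. Stop the process started at $z$ as in Lemma \ref{barrier}(i), with level $m+h$ and radius $r$. Then apply Harnack's inequality to $p^{m+2r}$ in the interior of $\R\times\Ba(z,2r)$. This gives
\begin{equation}\label{lip}
\frac1h\,p^{m+h}(s,z,y)\le\frac Cr\sup_{[s-r^2,s]\times\Ba(z,r)}p^{m+2r}(\cdot,\cdot,y)\le\frac Cr\,p^{m+2r}(s+r^2,z,y).
\end{equation}
By \eqref{diff}, \eqref{lip} and Lemma \ref{local}(i), $m\mapsto p^m(t,x,y)$ is locally Lipschitz on $(y^1,\infty)$. For $y\in\mathcal Y$ and $m>y^1$ define
\begin{equation}\label{defpV}
p_V(m,y;t,x)=\limsup_{h\downarrow0}\frac{p^{m+h}(t,x,y)-p^m(t,x,y)}h ,
\end{equation}
and put $p_V(m,y;t,x)=0$ for $y\notin\mathcal Y$. This is a Borel density of the law of $V_t$ restricted to $\Delta$.

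The law of $V_t$ does not charge $\partial\Delta$. Indeed, for $s\le1/2$,
\[
\PP_x(M_1=X^1_1)\le\int P_{1-s}(x,dz)\,\PP_z(M_s=X^1_s)\le C\int P_2(x,dz)\,\PP_z(M_s=X_s^1).
\]
The right side has integral zero in $s$, by the occupation times formula for $M-X^1$.

\subsection{Upper bound of $p_V$}

Let $R_u(s)=[s-u^2,s+u^2]\times\{\tilde z:|\tilde z-\tilde y|\le2u\}$. Suppose first that $u=m-y^1\le1/4$. Apply \eqref{lip} and Lemma \ref{local}(ii), both with $r=u/2$, and then Harnack's inequality. For $z\in H_m$ and $h\le u/2$ we get
\begin{equation}\label{dom}
\frac1h\,p^{m+h}(s,z,y)\le\frac Cu\,p(u^2,y,y)\,\Omega^z_{m+u}(R_u(s)).
\end{equation}
Next, let $m'\ge x^1$ and $|m'-y^1|\le4u$. By (T4), $\Omega^x_{m'}(R_u(1))\le C\Omega^x_{m''}(R_{2u}(1))$ for every $m''\in[m',m'+u]$. Averaging over $m''$ and using \eqref{nu} and \eqref{majorant}, we find
\begin{equation}\label{level}
\Omega^x_{m'}(R_u(1))\le Cu\int_{\Ba(y,7u)}\bar\kappa_x .
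\end{equation}
Insert \eqref{dom} in \eqref{diff}, and use the strong Markov property at $\tau_m$ and \eqref{level}. The result is
\begin{equation}\label{near}
p_V(m,y;1,x)\le C\,p(u^2,y,y)\int_{\Ba(y,7u)}\bar\kappa_x\qquad(u\le1/4).
\end{equation}
For $u\ge1/4$ we use \eqref{lip} with $r=1/8$, and then \eqref{killed}:
\begin{equation}\label{far}
p_V(m,y;1,x)\le C\,\E_x\big[p(\tfrac{65}{64}-\tau_m,X_{\tau_m},y);\tau_m<1\big]\le Cp(\tfrac{65}{64},x,y).
\end{equation}
The last expression has integral $C$ in $y$.

It remains to integrate the supremum of \eqref{near}. Fix $o\in\R^d$ and $w=w_o$. Let $y\in\mathcal Y$ be a Lebesgue point of $w$. By \eqref{exc}, Fatou's lemma and Harnack's inequality,
\begin{equation}\label{diag}
w(y)\ge e^{-2u^2}\int w(z)\,p(2u^2,z,y)\,dz\ge c\,p(u^2,y,y)\int_{\Ba(y,7u)}w .
\end{equation}
Let $\mathcal M_w$ be the centred maximal operator of the probability measure $w\,dy$. For $y\in\Ba(o,1)$, the right side of \eqref{near} is then at most $Cw(y)\,\mathcal M_w(\1_{\Ba(o,3)}\bar\kappa_x/w)(y)$. By Besicovitch's theorem, $\mathcal M_w$ is bounded on $L^{1+\eps}(w)$, with a norm depending only on $d$ and $\eps$. Hence
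\[
\int_{\Ba(o,1)}\sup_{0<u\le1/4}p_V(y^1+u,y;1,x)\,dy\le C\Big(\int_{\Ba(o,3)}\bar\kappa_x^{1+\eps}w^{-\eps}\Big)^{\frac1{1+\eps}}\le Ce^{-c|x-o|^2}.
\]
The last inequality holds for a small fixed $\eps$, by H\"older's inequality, \eqref{majorant} and \eqref{negw}. Summing over $o$ in a fine enough lattice proves Theorem \ref{main}(i) under $\PP_x$.

\subsection{Limit at the boundary}

For $\chi\in C_c(\R\times\R^d)$ put
\[
v^\chi_u(t,x,y)=u^{-d-2}\int\chi\Big(\frac{t-s}{u^2},\frac{z-y}u\Big)\nu_x(ds,dz).
\]
Fix $\chi_0\ge0$ of integral one, and set $\kappa=\limsup_{u\to0}v_u^{\chi_0}$. By Theorem \ref{krylov}, $\kappa(\cdot,x,\cdot)$ is a density of $\nu_x$. We define the boundary values by
\begin{equation}\label{bv}
p_V(y^1,y;t,x)=\frac{2\,\kappa(t,x,y)}{\Sigma^{11}(y)} .
\end{equation}
If $y^1<x^1$, this is zero, and so is $p_V(m,y;t,x)$ for $m$ close to $y^1$. So we only need to consider $y^1>x^1$.

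For $\ell\in\R$, let $\hat\Omega_{u,\ell}$ be the image of $u^{-d-1}\Omega^x_{y^1+\ell u}$ under the map $(s,\tilde z)\mapsto((1-s)/u^2,(\tilde z-\tilde y)/u)$.

\begin{lem}\label{blowhit}
For almost every $y$ with $y^1>x^1$, and for every $\ell$, the measures $\hat\Omega_{u,\ell}$ converge vaguely to $\kappa(1,x,y)\,ds\,d\tilde z$ as $u\to0$.
\end{lem}

\begin{proof}
For almost every $y$, the maximal function of $\bar\kappa_x$ is finite at $y$, and $(t,y)$ is a parabolic Lebesgue point of $\kappa(\cdot,x,\cdot)$ for almost every $t$. Fix such a $y$ with $y^1>x^1$.

For small $u$, the functions $v^\chi_u(\cdot,\cdot,y)$ are caloric in a fixed neighbourhood of $(1,x)$, by \eqref{nu}. They are bounded there by \eqref{majorant}, hence equicontinuous by (T1). For almost every $t$, $v_u^\chi(t,x,y)\to\kappa(t,x,y)\int\chi$. By equicontinuity, the limit exists and is continuous at every $t$ near $1$. Comparing $\chi$ with $\chi_0$, we obtain
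\begin{equation}\label{avg}
v^\chi_u(1,x,y)\to\kappa(1,x,y)\int\chi\qquad\text{for all }\chi\in C_c .
\end{equation}

This is the claim averaged in $\ell$, and we now remove the average. Let $\varphi\ge0$ be continuous with compact support. By \eqref{level}, applied with a multiple of $u$, $\hat\Omega_{u,\ell}(\operatorname{supp}\varphi)$ is bounded for small $u$ and bounded $\ell$. By the strong Markov property and Lemma \ref{barrier}(i) with radius $\sqrt\eta\,u$,
\[
\hat\Omega_{u,\ell'}(\varphi)\ge\hat\Omega_{u,\ell}(\varphi)-\eps(\eta)\qquad\text{for }\ell\le\ell'\le\ell+\eta .
\]
Here $\eps(\eta)\to0$ as $\eta\to0$, uniformly for small $u$ and bounded $\ell$. So, up to $\eps(\eta)$, $\hat\Omega_{u,\ell}(\varphi)$ lies between its averages against continuous probability densities on $[\ell-\eta,\ell]$ and on $[\ell,\ell+\eta]$. By \eqref{avg}, both averages tend to $\kappa(1,x,y)\int\varphi$.
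\end{proof}

Let $y$ be a Lebesgue point of $\Sigma$. For every $N$, (T2) gives, uniformly in the starting point,
\[
u^{-2}\,\E\int_0^{N^2u^2}|\Sigma(X_s)-\Sigma(y)|\,\1_{\Ba(y,Nu)}(X_s)\,ds\to0\qquad(u\to0).
\]
Hence, by the martingale central limit theorem, the rescaled process $u^{-1}(X_{u^2s}-y)$ converges in law to a Brownian motion of covariance $\Sigma(y)$ whenever its starting points converge. Exit times and positions from balls and half-spaces converge too, since they are almost surely continuous functionals of the Brownian path. Let $g(s,z)$ be the centred Gaussian density of covariance $s\Sigma(y)$, with $g=0$ for $s\le0$. For points $y_u\in\mathcal Y$, consider the property
\begin{equation}\label{LLT}
\hat p_u(s,z):=u^d\,p(u^2s,y_u+uz,y_u)\longrightarrow g(s,z)\quad\text{locally uniformly on }\R^{d+1}\setminus\{0\}.
\end{equation}

\begin{lem}\label{llt}
For almost every $y$, \eqref{LLT} holds with $y_u=y$.
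\end{lem}

\begin{proof}
Let $w=w_0$. Take $y\in\mathcal Y\setminus\{0\}$ to be a Lebesgue point of $\Sigma$ and of $w$, with $0<w(y)<\infty$. By \eqref{diag}, $u^dp(u^2,y,y)$ stays bounded as $u\to0$. By (T1), the functions $\hat p_u$ are locally bounded and equicontinuous off the origin. By Lemma \ref{local}(i) and (T4), $\hat p_u(1,z)\le C_ye^{-c|z|^2}$.

Any subsequential limit is caloric for the limiting Brownian motion. It is thus a nonnegative solution of $\partial_s v=\frac12\Sigma(y):\nabla^2v$ off the origin, and it vanishes for $s\le0$. By Widder's representation theorem it equals $\lambda g$ for some $\lambda\ge0$.

To find $\lambda$, split the time integral in \eqref{defw} at $u^2$, apply it to $f_{y,\eps}$ and let $\eps\to0$:
\[
w(y)=\int_0^{u^2}e^{-t}p(t,0,y)\,dt+e^{-u^2}\int w(y+uz)\,\hat p_u(1,z)\,dz .
\]
The first term tends to $0$. Along the subsequence the second tends to $\lambda w(y)$, because $y$ is a Lebesgue point of $w\in L^1$ and $\hat p_u(1,\cdot)$ has a Gaussian majorant. So $\lambda=1$.
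\end{proof}

\begin{pro}\label{limit}
Let $y$ be a Lebesgue point of $\Sigma$, with $y^1>x^1$, at which the conclusion of Lemma \ref{blowhit} holds. Let $y_u=y-\theta ue_1$ with $\theta\in\{0,1\}$, and assume \eqref{LLT}. Then
\[
\lim_{u\to0}p_V(y_u^1+u,y_u;1,x)=\frac{2\,\kappa(1,x,y)}{\Sigma^{11}(y)} .
\]
\end{pro}

\begin{proof}
Write $a=\Sigma^{11}(y)$ and $\kappa=\kappa(1,x,y)$. Let $\hat X_s=u^{-1}(X_{u^2s}-y_u)$, and let $\hat\tau_\ell$ be its hitting times. Define
\[
\hat p_u^{\,\ell}(s,z)=u^dp^{\,y_u^1+\ell u}(u^2s,y_u+uz,y_u),\qquad
J_{u,\eta}(s,\tilde z)=\eta^{-1}\hat p_u^{\,1+\eta}(s,(1,\tilde z)).
\]
By \eqref{diff} and \eqref{defpV},
\begin{equation}\label{resc}
p_V(y_u^1+u,y_u;1,x)=\limsup_{\eta\downarrow0}\int J_{u,\eta}\,d\hat\Omega_{u,1-\theta}.
\end{equation}

\emph{Convergence of the integrand.} By Lemma \ref{local}(i) and \eqref{LLT}, the $\hat p_u$ are uniformly bounded on $\{|z|\ge1\}$ for small $u$. We pass to the limit in \eqref{killed}. As $(u,\eta)\to0$, $\hat p_u^{\,1+\eta}$ converges locally uniformly off the origin to the killed Gaussian kernel
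\[
g(s,z)\big(1-e^{-2(1-z^1)^+/(as)}\big).
\]
The inner normal derivative of this kernel on $\{z^1=1\}$ is $J(s,\tilde z)=\frac2{as}\,g(s,(1,\tilde z))$, and
\begin{equation}\label{intJ}
\int J\,ds\,d\tilde z=\frac2a\int_0^\infty\frac{e^{-1/(2as)}}{\sqrt{2\pi as^3}}\,ds=\frac2a .
\end{equation}
Start $\hat X$ at $(1,\tilde z)$. Let $\sigma$ be the stopping time of Lemma \ref{barrier}(i), for the level $1+\eta$ and a small radius $r$. Since the drift of $\hat X$ is $O(u)$,
\[
\eta J_{u,\eta}(s,\tilde z)=\E\big[\hat p_u^{\,1+\eta}(s-\sigma,\hat X_\sigma);\sigma<\hat\tau_{1+\eta}\big],\qquad
\eta=\E\big[1+\eta-\hat X^1_\sigma;\sigma<\hat\tau_{1+\eta}\big]+O(ur\eta).
\]
The event $\{\sigma<\hat\tau_{1+\eta}\}$ has probability at most $C\eta/r$. On it, the convergence above and Taylor's formula give
\[
\hat p_u^{\,1+\eta}(s-\sigma,\hat X_\sigma)=J(s,\tilde z)(1+\eta-\hat X_\sigma^1)+O(r^2)+o(1).
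\]
Hence $|J_{u,\eta}-J|\le O(r)+o(1)/r$ on compact sets. Since $r$ is arbitrary, $J_{u,\eta}\to J$ locally uniformly as $(u,\eta)\to0$.

\emph{Control of the tails.} Take $\varphi\ge0$ continuous with compact support, and $\varphi\ge1$ on $[-1,1]\times\{|\tilde z|\le2\}$. With $\hat X$ started at $(1,\tilde z)$, let
\[
\Gamma_u(s,\tilde z)=\E\big[\varphi(s-\hat\tau_2,\tilde{\hat X}_{\hat\tau_2});\hat\tau_2<\infty\big].
\]
By \eqref{dom} and \eqref{LLT}, $J_{u,\eta}\le C\Gamma_u$ for small $u$ and $\eta$. The functions $\Gamma_u$ converge locally uniformly to their Brownian analogue $\Gamma$, and $\int\Gamma=\int\varphi$ by translation invariance. By the strong Markov property and Lemma \ref{blowhit},
\[
\int\Gamma_u\,d\hat\Omega_{u,1-\theta}=\int\varphi\,d\hat\Omega_{u,2-\theta}\longrightarrow\kappa\int\Gamma .
\]
Let $0\le\zeta\le1$ be continuous with compact support. By Lemma \ref{blowhit} again, $\int\zeta\Gamma_u\,d\hat\Omega_{u,1-\theta}\to\kappa\int\zeta\Gamma$. Subtracting, $\int(1-\zeta)\Gamma_u\,d\hat\Omega_{u,1-\theta}\to\kappa\int(1-\zeta)\Gamma$, which is arbitrarily small for a suitable $\zeta$. On the other hand, $\int\zeta J_{u,\eta}\,d\hat\Omega_{u,1-\theta}\to\kappa\int\zeta J$. So \eqref{resc} tends to $\kappa\int J$, and \eqref{intJ} concludes.
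\end{proof}

\subsection{End of proof of Theorem \ref{main}}

Lemmas \ref{blowhit} and \ref{llt}, and Proposition \ref{limit} with $\theta=0$, prove (ii) under $\PP_x$. For a general initial law, put $p_V(\cdot\,;t)=\int p_V(\cdot\,;t,x)\,\mu_0(dx)$ on $\bar\Delta$. The bound (i) is uniform in $x$, so it holds for $\mu_0$. It also shows that $\sup_{m>y^1}p_V(m,y;t,\cdot)$ is $\mu_0$-integrable for almost every $y$. Thus (ii) follows from Fubini's theorem and dominated convergence.

By \eqref{bv}, the last term of \eqref{ito} equals
\[
\frac12\int_0^t\!\!\int_{\R^d}\partial_mF(y^1,y)\,\Sigma^{11}(y)\,p_V(y^1,y;s)\,dy\,ds .
\]
Since $p_X(\cdot\,;s)>0$ almost everywhere, this is the last term of \eqref{pde}. \qed

\section{Case of H\"older coefficients}\label{sec5}

Let $\eta\in(0,1)$ be a H\"older exponent of $\Sigma$ and $B$. In this section, constants may depend on $\eta$ and on the H\"older norms. Let $g_y(t,\cdot)$ be the centred Gaussian density of covariance $t\Sigma(y)$. By the parametrix construction \cite[Ch.~IV, \S\S11--13]{LSU}, the transition density is continuous, so that $\mathcal Y=\R^d$, and
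\begin{equation}\label{param}
|p(t,x,y)-g_y(t,x-y)|\le Ct^{(\eta-d)/2}e^{-c|x-y|^2/t}\qquad(0<t\le2).
\end{equation}

\subsection{Proof of Theorem \ref{holder}(i)}

\begin{lem}\label{kbound}
$\bar\kappa_x(y)\le Ce^{-c|x-y|^2}$ for almost every $y$.
\end{lem}

\begin{proof}
By the definition of $\bar\kappa_x$ and \eqref{param}, it is enough to bound the density of $\nu_x([0,1]\times\cdot)$ at $z$ by $C|x-z|^{1-d}e^{-c|x-z|^2}$. For $d=1$ and $z>x$ this density is $\PP_x(\tau_z\le1)$, and (T4) applies.

Let $d\ge2$, $z\in H_m$ and let $\eps$ be small. On $\{x^1\le m\}$ put $U(x)=\Pi(x-z-\eps e_1)$, where $\Pi$ is the kernel \eqref{poisson} for $\bar\Sigma=\Sigma(z)$. For $r=|x-z-\eps e_1|\le1$ we have
\[
0<U\le Cr^{1-d},\qquad|\nabla U|\ge cr^{-d},\qquad|\LL U|\le Cr^{\eta-d-1}.
\]
Let $\theta=1-\eta/(d-1)\in(0,1)$. For $r$ below a fixed threshold,
\[
\LL(U^\theta)=\theta U^{\theta-2}\Big(U\LL U-\frac{1-\theta}2\,\Sigma\nabla U\cdot\nabla U\Big)\le-cU^{\theta-2}r^{-2d}\le-cr^{\eta-d-1}.
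\]
So there are constants $N$ and $r_0$ such that $\LL(U+NU^\theta)\le0$ on $\Ba(z,2r_0)\cap\{x^1\le m\}$. This supersolution is at most $C|x-z|^{1-d}$, and it is at least $c\eps^{1-d}$ on $S(z,\eps)$. Hence, from a point $x\in\Ba(z,r_0)$ with $x^1<m$, the probability that $X_{\tau_m}\in S(z,\eps)$ and that $X$ has not left $\Ba(z,2r_0)$ by then is at most $C\eps^{d-1}|x-z|^{1-d}$.

Consider the successive entrances into $\Ba(z,r_0)$ that are separated by exits from $\Ba(z,2r_0)$. After each of them, $X$ stays in the larger ball for a unit time with probability at least $c$. By (T4), the expected number of entrances before time $1$ is therefore at most $Ce^{-c|x-z|^2}$. Summing over them, for $x^1<m$,
\[
\PP_x\big(\tau_m\le1,\ X_{\tau_m}\in S(z,\eps)\big)\le C\eps^{d-1}|x-z|^{1-d}e^{-c|x-z|^2}.
\]
We let $\eps\to0$ and use \eqref{nu}.
\end{proof}

We prove \eqref{gauss} at $t=1$, for $m\ge x^1$. If $m-y^1\le1/4$, then \eqref{near}, \eqref{param} and Lemma \ref{kbound} give $p_V(m,y;1,x)\le Ce^{-c|x-y|^2}$, and $|m-x^1|\le|x-y|+1$. If $m-y^1\ge1/4$, then \eqref{far} and \eqref{param} bound $p_V$ both by $Ce^{-c|x-y|^2}$ and by $C\PP_x(\tau_m<1)\le Ce^{-c(m-x^1)^2}$. We take the geometric mean. Scaling then gives \eqref{gauss}.

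Consequently, for any $\mu_0$,
\[
\int\sup_{u>0}p_V(m,m-u,\tilde y;t)\,dm\,d\tilde y\le Ct^{-1/2},
\]
which implies Hypothesis \ref{hyp}(i). By \eqref{param}, property \eqref{LLT} holds at every $y$ with $y_u=y-ue_1$. Proposition \ref{limit} with $\theta=1$ gives Hypothesis \ref{hyp}(ii) under $\PP_x$, with the limit \eqref{bv}. By Fubini's theorem and the bound \eqref{gauss}, this extends to any $\mu_0$. \qed

\subsection{Proof of Theorem \ref{holder}(ii)}

After subtracting the solution given by Theorem \ref{main}, we may assume that the term in $\mu_0$ is absent. We must show that $f=0$ and $f_\partial=0$. For $x^1<m$ put $g_m(x;t)=\int_{x^1}^mf(m',x;t)\,dm'$.

Use the test functions $F(m,x)=\varphi(x)\int_m^\infty\psi$, with $\varphi$ and $\psi$ smooth and compactly supported. Their restrictions to $\bar\Delta$ have compact support, so they are admissible. Integrate the equation against the derivative of a test function of time, and let $\psi$ vary. Using a countable dense family of test functions, we find that for almost every $m$,
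\begin{equation}\label{dual}
\int_0^T\!\!\int_{x^1<m}g_m\,(\partial_t+\LL)\varphi\,dx\,dt=\frac12\int_0^T\!\!\int_{H_m}\Sigma^{11}f_\partial\,\varphi\,d\tilde x\,dt
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^d)$. For almost every $m$, $f_\partial$ is integrable on $H_m\times(0,T)$. By approximation, \eqref{dual} then holds for all $\varphi\in C_b^{1,2}([0,T]\times\{x^1\le m\})$ vanishing near $t=T$.

Let $\chi\in C_c^\infty((0,T)\times\{x^1<m\})$. By Schauder theory \cite[Ch.~IV, Theorem 5.2]{LSU}, there is such a $\varphi$ with $(\partial_t+\LL)\varphi=\chi$ and $\varphi=0$ on $H_m$. So $\int g_m\chi=0$. Hence $g_m=0$ for almost every $m$, and $f=0$. Then \eqref{dual} gives $f_\partial=0$. \qed

\section{Proof of Proposition \ref{examples}}\label{sec6}

(i) Take $d=1$, $B=0$ and $\Sigma=1+\1_E$, where $E$ and its complement both have positive measure in every interval. Suppose that some version of $p_V$ satisfies Hypothesis \ref{hyp}. Choose $\chi\ge0$ in $C_c^\infty(0,T)$ with $\E\int\chi(t)\,dM_t>0$, and put $Y(m,y)=\int\chi(t)\,p_V(m,y;t)\,dt$.

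By \eqref{pde}, for almost every $m$,
\[
\tfrac12\,\partial_y^2(\Sigma Y)=-\int\chi'(t)\,p_V(m,\cdot\,;t)\,dt\in L^1(-\infty,m).
\]
So $\Sigma Y(m,\cdot)$ has an essential limit as $y\uparrow m$. By the hypothesis, $Y(m,\cdot)$ has a limit too. Since $\Sigma$ has no essential limit, the limit of $Y$ is $0$. By dominated convergence, $\int Y(m,m-u)\,dm\to0$ as $u\to0$.

But this integral equals $\int Y(y+u,y)\,dy$. By Theorem \ref{main}, as $u\to0$ outside a null set, it tends to $2\,\E\int\chi(t)\,\Sigma(X_t)^{-1}dM_t>0$. This is a contradiction.

\medskip
(ii) We use oscillations in thin layers, in the spirit of \cite{MMS}, but the layers follow the maximum. Let $\xi_k=2^{k^2}$ and
\[
\varsigma(r,y)=\frac12\sum_{k\ge1}\1_{[1,2]}(\xi_kr)\cos(\xi_ky).
\]
The terms have disjoint supports, so $|\varsigma|\le1/2$. By \cite{Kr73}, the equation $dX^2=(1+\varsigma(|W^1|,X^2))^{1/2}dW^2$, $X^2_0=0$, has a weak solution. Put $X^1=-\int\operatorname{sgn}(W^1)\,dW^1$ and $R=|W^1|$. By Tanaka's formula and Skorokhod's lemma, $R=M-X^1$. So $X$ is a martingale of the announced type.

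It\^o's formula for $\xi^{-1}e^{-\xi R}\cos(\xi X^2)$, with $\xi=\xi_j$, gives
\[
\E\int_0^1\cos(\xi X^2_t)\,dM_t=O(\xi^{-1})-\frac\xi2\,\E\int_0^1e^{-\xi R_t}\cos(\xi X_t^2)\,\varsigma(R_t,X_t^2)\,dt .
\]
The density of $R_t$ is at most $t^{-1/2}$. So the terms $k\ne j$ of $\varsigma$ contribute $O(\xi_j/\xi_{j+1}+e^{-\xi_j/\xi_{j-1}})$, which tends to $0$. The term $k=j$ gives a nonnegative integrand. For $\frac12\le t\le1$ we have $\PP(R_{t-\xi^{-2}}\le1/\xi)\ge c/\xi$. The tube estimate (T4) holds conditionally for uniformly elliptic It\^o processes. Applied on $[t-\xi^{-2},t]$, it gives
\[
\PP\big(1\le\xi R_t\le2,\ \cos^2(\xi X_t^2)\ge\tfrac12\big)\ge c/\xi .
\]
Therefore $\limsup_j\E\int_0^1\cos(\xi_jX^2_t)\,dM_t<0$. By the Riemann--Lebesgue lemma, the measure \eqref{nu} is not absolutely continuous. The last assertion follows by comparing \eqref{pde} with \eqref{ito}, since $\partial_mF(y^1,y)$ can be any test function. \qed

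\section{Conclusion}

The weak Fokker--Planck equation for $(M_t,X_t)$ holds for every uniformly elliptic diffusion with bounded measurable coefficients, and its boundary term is a pointwise limit of the density. With H\"older coefficients, the hypothesis of \cite{CP} holds as originally stated, and the equation characterizes the density. The proofs use time homogeneity and the Markov property of $X$. We have not treated time-dependent or degenerate coefficients, nor the non-Markovian weak solutions which may exist when uniqueness in law fails.

\appendix
\section{Tools}

\subsection{Known estimates}

Let $O\subset\R\times\R^d$ be open. A locally bounded Borel function $v$ on $O$ is \emph{caloric} if $v(t,x)=\E_xv(t-\sigma,X_\sigma)$ for every $(t,x)\in O$ and every stopping time $\sigma$ up to which $(t-s,X_s)$ stays in a fixed compact subset of $O$. For bounded $f$, the function $\1_{\{t>0\}}P_tf(x)$ is caloric outside $\{0\}\times\operatorname{supp}f$.

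In the following statements $N\ge1$ is fixed, $r\le N$, and the constants may depend on $N$.

\begin{itemize}
\item[(T1)] \emph{Harnack and H\"older estimates} \cite{KS,Kr21}. If $v\ge0$ is caloric near $[t-r^2,t+r^2]\times\Ba(x,2r)$, then $v(t,x)\le Cv(t+r^2,x')$ for $|x'-x|\le r$. If $v$ is caloric near $Q_r=[t-r^2,t]\times\Ba(x,r)$, then $\operatorname{osc}_{Q_{r'}}v\le C(r'/r)^c\operatorname{osc}_{Q_r}v$ for $r'\le r$. We apply the first inequality along chains of cylinders without comment.

\item[(T2)] \emph{Krylov's estimate} \cite[Ch.~2]{Kr80}. For $f\ge0$, $\E_x\int_0^{r^2}f(X_s)\,ds\le Cr\|f\|_{L^d}$.

\item[(T3)] \emph{Occupation of sets} \cite[Section 3]{Kr21}. There is $\mu\ge1$ with the following property. For Borel $E\subset\Ba(o,N)$, the time spent in $E$ before leaving $\Ba(o,2N)$ is at least $c|E|^\mu$ with $\PP_o$-probability at least $c|E|^{2\mu}$.

\item[(T4)] \emph{Tube and tail estimates} \cite[Ch.~I]{Ba}. If $\gamma(0)=x$ and $|\dot\gamma|\le N/r$, then $\PP_x(\sup_{s\le Nr^2}|X_s-\gamma(s)|\le r/N)\ge c$. For $t\le N$ and $R>0$, $\PP_x(\sup_{s\le t}|X_s-x|\ge R)\le Ce^{-cR^2/t}$.
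\end{itemize}

In \cite{Kr21}, (T1) and (T3) are given for every Markov family with measurable, uniformly elliptic $\Sigma$ and drift in $L^d$. Both statements are local. They apply under \eqref{H} because Girsanov's transformation removes the drift outside a ball and preserves the Markov property. The case $d=1$ follows by adding an independent Brownian coordinate.

By (T1) and (T2), $P_t(x,\cdot)$ is absolutely continuous for every $t>0$. For $o\in\R^d$, let $w_o$ be the probability density defined by
\begin{equation}\label{defw}
\int f\,w_o=\int_0^\infty e^{-t}P_tf(o)\,dt .
\end{equation}
The semigroup property gives
\begin{equation}\label{exc}
\int(P_tf)\,w_o\le e^t\int f\,w_o\qquad(f\ge0).
\end{equation}
The exit time from $\Ba(o,2N)$ has an exponential tail. So in (T3) we may also require it to be at most $C+C\log^+(1/|E|)$, at the cost of halving the probability. Hence there is $\mu'\ge1$ such that
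\begin{equation}\label{lowerw}
\int_Ew_o\ge c|E|^{\mu'}\qquad(E\subset\Ba(o,N)).
\end{equation}
Taking $E=\{w_o<s\}\cap\Ba(o,N)$ gives $|E|\le Cs^{1/\mu'}$, and so
\begin{equation}\label{negw}
\int_{\Ba(o,N)}w_o^{-1/(2\mu')}\le C .
\end{equation}

Finally, suppose $P_t(x,E)=0$. By (T1), $P_s(\cdot,E)=0$ for all $0<s<t$, and hence for all $s>0$. Then $|E|=0$ by \eqref{lowerw}. This shows that $p_X(\cdot\,;t)>0$ almost everywhere.

\subsection{Estimates near a hyperplane}

\begin{lem}\label{barrier}
Let $r\le1$ and $\delta=m-x^1\ge0$.

(i) Let $\sigma=\tau_m\wedge r^2\wedge\inf\{s:|X_s-x|\ge r\}$. Then $\E_x\sigma\le Cr\delta$ and $\PP_x(\sigma<\tau_m)\le C\delta/r$.

(ii) Let $B=0$, $z\in H_m$ and $|x-z|\le4r$. Then $X$ hits $\Ba(z-re_1,r/2)$ before $\tau_m$ with $\PP_x$-probability at least $c\delta/r$.
\end{lem}

\begin{proof}
(i) We may assume $\delta\le r$. For a large constant $N$, the function $\varphi(y)=1-e^{-N(m-y^1)/r}$ satisfies $\varphi\ge0$ and $\LL\varphi\le-c/r^2$ on $\{0\le m-y^1\le2r\}$. So $\E_x\sigma\le Cr^2\varphi(x)\le Cr\delta$. Moreover
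\[
r^2\,\PP_x(\sigma<\tau_m)\le\E_x\big(\sigma+|X_\sigma-x|^2\big)\le C\,\E_x\sigma .
\]

(ii) For $\delta\ge r/2$ this is (T4). Otherwise put $x'=(m-r,\tilde x)$. For a large $N$, the function $|y-x'|^{-N}-r^{-N}$ is a subsolution on $\{r/2\le|y-x'|\le r\}$. So $X$ reaches $\Ba(x',r/2)$ before the sphere $\partial\Ba(x',r)$, and hence before $\tau_m$, with probability at least $c\delta/r$. From there we apply (T4).
\end{proof}

\begin{lem}\label{local}
Let $r\le1$, $t>0$ and $|x-y|\ge2r$. Let $f\ge0$ be bounded and vanish outside $\Ba(y,r)$.

(i) $P_tf(x)\le CP_{2r^2}f(y)\;\PP_x\big(X\text{ visits }\Ba(y,2r)\text{ before time }t\big)$.

(ii) If $0\le m-y^1\le4r$, then
\[
\E_x[f(X_t);t<\tau_m]\le CP_{2r^2}f(y)\;\PP_x\big(|\tau_m-t|\le r^2,\ |\tilde X_{\tau_m}-\tilde y|\le3r\big).
\]
\end{lem}

\begin{proof}
Let $\sigma=\inf\{s\ge(t-r^2)^+:X_s\in\Ba(y,2r)\}$. If $f(X_t)>0$, then $\sigma<t$. On $\{\sigma<t\}$ we have either $t-\sigma=r^2$ or $|X_\sigma-y|=2r$. In both cases a Harnack chain of bounded length joins $(t-\sigma,X_\sigma)$ to $(2r^2,y)$ and avoids $\{0\}\times\Ba(y,r)$. Hence
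\[
P_{t-\sigma}f(X_\sigma)\le CP_{2r^2}f(y).
\]
The strong Markov property at $\sigma$ gives (i). It also bounds the left side of (ii) by $CP_{2r^2}f(y)\,\PP_x(\sigma<t\wedge\tau_m)$. On the event $\{\sigma<t\wedge\tau_m\}$, apply (T4) to a segment in the direction $e_1$. With conditional probability at least $c$, we have $\tau_m\le\sigma+r^2$ and $|\tilde X_{\tau_m}-\tilde y|\le3r$. This proves (ii).
\end{proof}

\end{document}
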